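\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title[The one-loop constants of the four-dimensional lattice]
{Domb numbers and the one-loop constants of~the~four-dimensional lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bosonic one-loop integrals of four-dimensional lattice perturbation theory are customarily
expressed through three constants $Z_0$, $Z_1$ and $F_0$. We prove Laporta's conjectured evaluation of $Z_1$,
and we show that the third constant is redundant: $F_0=\gamma+4\log2+2\pi^2Z_0/3$.
It follows that all of these integrals, and the ratio $28.809\ldots$ of the continuum and lattice
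$\Lambda$-parameters, can be written in terms of central $L$-values of two modular forms of weight~$4$.
\end{abstract}

\maketitle
\allowdisplaybreaks
\numberwithin{equation}{section}

\section{Introduction}
\label{sec1}

Perturbation theory on the lattice $\Z^4$ rests on a few four-dimensional relatives of Watson's triple integrals.
Write $\langle\,\cdot\,\rangle$ for the mean value over $k\in[-\pi,\pi]^4$, and put
$\hat k_\mu=2\sin(k_\mu/2)$ and $\hat k^2=\hat k_1^2+\dots+\hat k_4^2$.
S.~Caracciolo, P.~Menotti and A.~Pelissetto~\cite{cmp} reduced every bosonic one-loop integral at zero external momentum
to three numbers; see also the survey \cite[Section~18]{capitani}. Two of them are
\begin{equation}
\label{Z}
Z_0=\biggl\langle\frac1{\hat k^2}\biggr\rangle=0.1549333902\ldots,
\qquad
Z_1=\biggl\langle\frac{\hat k_1^2\hat k_2^2}{4\hat k^2}\biggr\rangle=0.1077813135\ldots.
\end{equation}
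The third, $F_0=4.3692252338\ldots$, is defined by
\begin{equation}
\label{F}
\biggl\langle\frac1{(\hat k^2+m^2)^2}\biggr\rangle=\frac{F_0-\gamma-\log m^2}{16\pi^2}+o(1)
\quad\text{as $m\to0$},
\end{equation}
where $\gamma$ is Euler's constant.

In 2008, S.~Laporta~\cite{laporta} was led by numerical fitting to the formulas
\begin{align}
\pi^3Z_0&=\frac{3\sqrt3}8\,C, \label{lap0}\\
\pi^3Z_1&=\frac{\pi^3}4-\frac\pi3-\frac{\sqrt3}{20}\,(3C+7E). \label{lap1}
\end{align}
The constants $C$ and $E$ come from the four-loop sunrise diagram, and they can be written as
$$
C=\frac{4\pi^2}{27}\int_0^1\frac{{}_2F_1(\frac13,\frac23;1;x)^2}{\sqrt{1-x}}\,\d x,
\qquad
E=\frac{4\pi^2}{27}\int_0^1\frac{{}_2F_1(-\frac13,\frac13;1;x)^2}{\sqrt{1-x}}\,\d x.
$$
Conjecture~\eqref{lap0} was settled by Y.~Zhou~\cite{zhoulaporta}. Together with~\cite{zhouwick}, his result also gives
$Z_0=3L(f,2)/\pi^2$, where
$f=\bigl(\eta(\tau)\eta(2\tau)\eta(3\tau)\eta(6\tau)\bigr)^2$
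is the newform of weight~$4$ and level~$6$. To our knowledge Conjecture~\eqref{lap1} has remained open,
and no evaluation of $F_0$ has been proposed.

Our first aim is to deal with both of the remaining constants. We prove~\eqref{lap1}, and we show that
\begin{equation}
\label{main}
F_0=\gamma+4\log2+\frac{2\pi^2}3Z_0=\gamma+4\log2+2L(f,2).
\end{equation}
The method is to write each constant as a series involving the Domb numbers, translate the series into an integral of
Bessel functions, and use the differential equation of the integrand to reach integrals that are already known.
Each step is short enough to be checked by hand.

A second aim is to describe the whole family of one-loop integrals. We show that $Z_1$ is given by the central $L$-value of an explicit
weakly holomorphic form, and that this value and $L(f,2)$ are the only non-elementary constants that can occur.
The formulas are collected in Table~\ref{table1}.

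\section{Formula \eqref{main}: Domb numbers}
\label{sec2}

Let $\lambda=\frac14(\cos k_1+\dots+\cos k_4)$, so that $\hat k^2=8(1-\lambda)$.
The constants $Z_0$ and $F_0$ describe the behavior at $s=1$ of the series
\begin{equation}
\label{P}
P(s)=\biggl\langle\frac1{1-s\lambda}\biggr\rangle=\sum_{n=0}^\infty p_ns^{2n},
\qquad p_n=\langle\lambda^{2n}\rangle={2n\choose n}\frac{D_n}{64^n},
\end{equation}
where
$$
D_n=\sum_{j=0}^n{n\choose j}^2{2j\choose j}{2n-2j\choose n-j}
$$
are the Domb numbers. Here $p_n$ is the probability that simple random walk on $\Z^4$ is at its starting point after $2n$ steps,
and $P(1)=8Z_0$.

Let $I_0$, $I_1$, $K_0$ and $K_1$ be the modified Bessel functions; an omitted argument is always~$t$. We have
\begin{equation}
\label{Isq}
I_0(t)^2=\sum_{n=0}^\infty{2n\choose n}\frac{t^{2n}}{4^n\,n!^2},
\end{equation}
while D.~H.~Bailey et al.\ \cite[Section~4.1]{bbbg} proved that
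\begin{equation}
\label{moments}
\frac{16}{\pi^2}\int_0^\infty t^{2n+1}I_0K_0^3\,\d t=\frac{n!^2}{16^n}\,D_n
\quad\text{for $n=0,1,2,\dots$}.
\end{equation}
As noted in \cite[Section~2.1]{zhoulaporta}, it follows that
\begin{equation}
\label{Pint}
P(s)=\frac{16}{\pi^2}\int_0^\infty t\,I_0(st)^2\,I_0K_0^3\,\d t\quad\text{for $0\le s\le1$}.
\end{equation}

Throughout the paper we write
$$
v=I_0K_0\qquad\text{and}\qquad\theta=t\,\frac{\d}{\d t}.
$$
Then $v=-\log(t/2)-\gamma+O(t^2\log t)$ as $t\to0$ and $v=1/(2t)+O(t^{-3})$ as $t\to\infty$,
and $\theta$ may be applied to both expansions any number of times.

\begin{Lemma}
\label{lemma1}
The functions $I_0^2$ and $v$ are annihilated by $\theta^3-4t^2(\theta+1)$. Moreover,
\begin{gather}
2tI_1K_0=1+\theta v, \label{wr}\\
2v\,\theta^2v=(\theta v)^2+4t^2v^2-1, \label{quad}\\
\int_0^\infty\left(tv-\tfrac12\right)\d t=0. \label{zero}
\end{gather}
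\end{Lemma}

\begin{proof}
Both $I_0$ and $K_0$ satisfy $\theta^2y=t^2y$. If $X=y_1y_2$ is a product of two solutions, then
$\theta^2X=2t^2X+2\,\theta y_1\,\theta y_2$, and one more differentiation gives $\theta^3X=4t^2(\theta+1)X$.

Next, combine $\theta v=t(I_1K_0-I_0K_1)$ with the Wronskian relation $t(I_1K_0+I_0K_1)=1$. This yields~\eqref{wr},
as well as $2tI_0K_1=1-\theta v$. The product of these two equations is $4t^2vI_1K_1=1-(\theta v)^2$. Since
$\theta^2v=2t^2v-2t^2I_1K_1$, we obtain~\eqref{quad}.

Finally, the third order equation shows that $tv$ is the derivative of $t^2v-\frac14\theta^2v$.
This function tends to $0$ as $t\to0$ and equals $t/2+O(1/t)$ as $t\to\infty$, which proves~\eqref{zero}.
\end{proof}

The next result expresses the finite part of $P'$ at $s=1$ through $P(1)$.

\begin{Lemma}
\label{lemma2}
As $s\to1^-$,
\begin{equation}
\label{dP}
sP'(s)=\frac4{\pi^2}\log\frac{1+s}{1-s}-\frac23P(1)+o(1).
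\end{equation}
\end{Lemma}

\begin{proof}
By \cite[6.576.4]{gr} we have $\int_0^\infty t^{2n+1}K_0^2\,\d t=2^{2n-1}n!^4/(2n+1)!$. Hence \eqref{Isq} implies, for $0\le s<1$, that
$$
\int_0^\infty st\,I_0(st)^2K_0^2\,\d t=\sum_{n=0}^\infty\frac{s^{2n+1}}{2(2n+1)}=\frac14\log\frac{1+s}{1-s}.
$$
Apply $s\,\d/\d s$ to~\eqref{Pint} and subtract $16/\pi^2$ times the last identity. The outcome is
\begin{equation}
\label{diff}
sP'(s)-\frac4{\pi^2}\log\frac{1+s}{1-s}
=\frac{16}{\pi^2}\int_0^\infty st\,I_0(st)K_0^2\,\bigl\{2tv\,I_1(st)-I_0(st)\bigr\}\,\d t.
\end{equation}
Suppose that $\frac12\le s\le1$. For $t\le1$ the integrand is uniformly bounded. For $t\ge1$ we have $2tv=1+O(t^{-2})$ and
$I_1(st)=I_0(st)\bigl(1+O(1/t)\bigr)$, so the expression in braces is $O(I_0(st)/t)$. Because $I_0(st)\le I_0(t)$, the integrand is then
$O(v^2)=O(t^{-2})$, uniformly in~$s$. We may therefore let $s\to1^-$ under the integral sign.
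By~\eqref{wr}, the integral in~\eqref{diff} tends to
$$
\int_0^\infty tv^2\,(2tI_1K_0-1)\,\d t=\frac13\int_0^\infty t^2\,(v^3)'\,\d t=-\frac23\int_0^\infty tv^3\,\d t.
$$
It remains to use~\eqref{Pint} with $s=1$.
\end{proof}

\begin{Theorem}
\label{thF}
Formula \eqref{main} is true. Equivalently, as $m\to0$,
\begin{equation}
\label{second}
\biggl\langle\frac1{(\hat k^2+m^2)^2}\biggr\rangle=\frac1{16\pi^2}\log\frac{16}{m^2}+\frac{Z_0}{24}+o(1).
\end{equation}
\end{Theorem}

\begin{proof}
Put $s=8/(8+m^2)$. Then $\hat k^2+m^2=(8+m^2)(1-s\lambda)$ and $(1+s)/(1-s)=(16+m^2)/m^2$.
By~\eqref{P} and Lemma~\ref{lemma2}, the left-hand side of~\eqref{second} is
$$
\frac{P(s)+sP'(s)}{(8+m^2)^2}=\frac1{64}\biggl(\frac{P(1)}3+\frac4{\pi^2}\log\frac{16}{m^2}\biggr)+o(1).
$$
Now substitute $P(1)=8Z_0$ and compare with~\eqref{F}.
\end{proof}

\begin{Remark}
M.~L\"uscher and P.~Weisz~\cite{lw} work with $P_1=Z_0$ and $P_2=(F_0-\gamma)/(16\pi^2)$. In their notation the theorem reads
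\begin{equation}
\label{P2}
P_2=\frac{P_1}{24}+\frac{\log2}{4\pi^2}.
\end{equation}
This agrees with the values
$$
P_1=0.15493339023106021(1)\quad\text{and}\quad P_2=0.02401318111946489(1)
$$
that are listed in \cite[Appendix~B]{lw}.
\end{Remark}

\begin{Remark}
The local limit theorem gives $p_n=2/(\pi n)^2+O(n^{-3})$. By Abel's theorem, \eqref{dP} can therefore be restated as a
Ramanujan-type series for $1/\pi^2$ on the boundary of its disc of convergence:
$$
\sum_{n=0}^\infty\biggl\{(3n+1){2n\choose n}\frac{D_n}{64^n}-\frac{12}{\pi^2(2n+1)}\biggr\}=0.
$$
\end{Remark}

\section{Conjecture \eqref{lap1}: six Bessel functions}
\label{sec3}

Conjecture~\eqref{lap1} will be deduced from an evaluation of the series
$$
S=\sum_{n=0}^\infty\frac{p_n}{1-2n}.
$$
Three lemmas lead from $Z_1$ to $S$, and from there to the sunrise integrals.

\begin{Lemma}
\label{lemma3}
We have $Z_1=\frac14-\frac16S$.
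\end{Lemma}

\begin{proof}
Let $\sigma_\mu=1-\cos k_\mu$ and $\sigma=\sigma_1+\dots+\sigma_4=4(1-\lambda)$. Then $\hat k^2=2\sigma$ and
$\langle\sigma_1\sigma_2/\sigma\rangle=2Z_1$. Since $\sigma_\mu^2=2\sigma_\mu-\sin^2k_\mu$, we have
$$
\sigma^2=\sum_{\mu\ne\nu}\sigma_\mu\sigma_\nu+2\sigma-\sum_\mu\sin^2k_\mu.
$$
Divide by $\sigma$ and take mean values to get $4=24Z_1+2-4\langle\sin^2k_1/\sigma\rangle$.
On the other hand, $(\sin k_1)/\sigma$ is the derivative of $\log(1-\lambda)$ with respect to~$k_1$. Integration by parts and symmetry give
$$
\biggl\langle\frac{\sin^2k_1}\sigma\biggr\rangle=-\langle\cos k_1\log(1-\lambda)\rangle
=-\langle\lambda\log(1-\lambda)\rangle=\sum_{n=1}^\infty\frac{p_n}{2n-1}=1-S,
$$
and the claim follows.
\end{proof}

To produce the denominators $1-2n$, we use the operator
$$
\cA=1+\theta+\theta^2-4t^2.
$$
It satisfies $(1-\theta)\cA=1-\bigl(\theta^3-4t^2(\theta+1)\bigr)$, so Lemma~\ref{lemma1} implies
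\begin{equation}
\label{inv}
(1-\theta)\cA(I_0^2)=I_0^2\qquad\text{and}\qquad(1-\theta)\cA v=v.
\end{equation}
As $t\to\infty$ we have $\cA v=-2t+O(1/t)$. Hence the integral
\begin{equation}
\label{M}
M=\int_0^\infty\left(tv^2\,\cA v+\tfrac12\right)\d t
\end{equation}
converges.

\begin{Lemma}
\label{lemma4}
We have
$$
Z_1=\frac14-\frac{1+8M}{3\pi^2}.
$$
\end{Lemma}

\begin{proof}
The function $\cA(I_0^2)$ is an even power series. By~\eqref{inv}, it is obtained from~\eqref{Isq} on dividing the $n$th term by $1-2n$.
All terms but the first have the same sign, so \eqref{moments} may be applied termwise:
$$
\frac{\pi^2}{16}S=\int_0^\infty tv\,K_0^2\,\cA(I_0^2)\,\d t.
$$
Explicitly, $\cA(I_0^2)=(1-2t^2)I_0^2+2tI_0I_1+2t^2I_1^2$. From \eqref{wr} and \eqref{quad}, respectively, we find
\begin{align*}
K_0^2\,\cA(I_0^2)&=(1-2t^2)v^2+v(1+\theta v)+\tfrac12(1+\theta v)^2,\\
v\,\cA v&=(1-2t^2)v^2+v\,\theta v+\tfrac12(\theta v)^2-\tfrac12.
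\end{align*}
The difference of these expressions is $1+v+\theta v$. Therefore
$$
tv\,K_0^2\,\cA(I_0^2)=\left(tv^2\cA v+\tfrac12\right)+\left(tv-\tfrac12\right)+\tfrac12(t^2v^2)'.
$$
On integrating and using~\eqref{zero}, we get $\pi^2S/16=M+\frac18$. Now apply Lemma~\ref{lemma3}.
\end{proof}

The proof of the third lemma ends with a rotation of the contour, a device that Zhou~\cite{zhouwick} used systematically
for Bessel moments.

\begin{Lemma}
\label{lemma5}
We have
$$
M=\frac9{5\pi^2}\int_0^\infty t(1-4t^2)\,I_0K_0^5\,\d t.
$$
\end{Lemma}

\begin{proof}
By~\eqref{quad},
$$
\theta^2(v^3)=3v^2\theta^2v+6v(\theta v)^2=15v^2\theta^2v-24t^2v^3+6v.
$$
Use this to eliminate $v^2\theta^2v$ from $v^2\cA v=(1-4t^2)v^3+\frac13\theta(v^3)+v^2\theta^2v$. The result is
$$
v^2\cA v=\tfrac35(1-4t^2)v^3-\tfrac25v+\tfrac1{15}(\theta+2)(\theta+3)(v^3).
$$
After multiplication by $t$, the last term becomes the derivative of the function $\frac1{15}t^2(\theta+3)(v^3)$, which vanishes at $0$ and at $\infty$.
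In view of~\eqref{zero},
\begin{equation}
\label{M2}
M=\frac35\int_0^\infty\left\{t(1-4t^2)v^3+\tfrac12\right\}\d t.
\end{equation}

For $0\le\arg t\le\pi/2$ define
$$
V(t)=\frac1{\pi i}K_0(t)K_0(e^{-\pi i}t)=v-\frac i\pi K_0^2
\quad\text{and}\quad
W(t)=t(1-4t^2)V(t)^3+\frac12.
$$
The asymptotic expansion of $K_0$ gives $V(t)=(2t)^{-1}\bigl(1+O(t^{-2})\bigr)$ uniformly in this quadrant.
Thus $W(t)=O(t^{-2})$ at infinity, and $W$ is bounded near~$0$. By Cauchy's theorem, its integrals along the positive real
and the positive imaginary axes coincide. For $r>0$ the number $V(ir)=|K_0(ir)|^2/(\pi i)$ is purely imaginary, so $W(ir)$ is real
and the second integral is purely imaginary. Consequently $\int_0^\infty\operatorname{Re}W(t)\,\d t=0$.
For $t>0$ we have $\operatorname{Re}V^3=v^3-3I_0K_0^5/\pi^2$, and so
$$
\int_0^\infty\left\{t(1-4t^2)v^3+\tfrac12\right\}\d t=\frac3{\pi^2}\int_0^\infty t(1-4t^2)\,I_0K_0^5\,\d t.
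$$
Insert this in~\eqref{M2} to finish the proof.
\end{proof}

\begin{Theorem}
\label{thZ}
Laporta's Conjecture~\eqref{lap1} is true. In terms of Bessel moments,
\begin{equation}
\label{Z1bessel}
Z_1=\frac14-\frac1{3\pi^2}-\frac{24}{5\pi^4}\int_0^\infty t(1-4t^2)\,I_0K_0^5\,\d t.
\end{equation}
\end{Theorem}

\begin{proof}
Lemmas~\ref{lemma4} and~\ref{lemma5} give~\eqref{Z1bessel}. It is proved in~\cite{zhoulaporta} (the statements are in Sections 1.1 and 1.2 there) that
$$
\int_0^\infty t\,I_0K_0^5\,\d t=\frac{\sqrt3\,\pi}{16}\,C
\quad\text{and}\quad
\int_0^\infty t(1-8t^2)\,I_0K_0^5\,\d t=\frac{7\pi}{16\sqrt3}\,E.
$$
The integral in~\eqref{Z1bessel} is the average of these two, namely $\pi(3C+7E)/(32\sqrt3)$. This turns \eqref{Z1bessel} into~\eqref{lap1}.
\end{proof}

\section{The constant $Z_1$: Level 6}
\label{sec4}

We now look for a counterpart, for $Z_1$, of the formula $Z_0=3L(f,2)/\pi^2$. Let $q=e^{2\pi i\tau}$ and
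$$
y=\biggl(\frac{\eta(2\tau)\eta(6\tau)}{\eta(\tau)\eta(3\tau)}\biggr)^6,
\qquad
z=\frac{\eta(\tau)^4\eta(3\tau)^4}{\eta(2\tau)^2\eta(6\tau)^2}.
$$
H.~H.~Chan, S.~H.~Chan and Z.-G.~Liu~\cite{ccl} showed that these functions parameterize the Domb numbers, in the sense that
$z=\sum_nD_n(-y)^n$ near $q=0$, and that
\begin{equation}
\label{dy}
q\,\frac{\d y}{\d q}=zy\sqrt{(1+4y)(1+16y)}.
\end{equation}
By \cite[Theorem~6.4]{cwz} we have $(1+4y)z=\frac12\bigl(3E_2(6\tau)-E_2(2\tau)\bigr)$, where $E_2=1-24q-\cdots$ is the Eisenstein series of weight~$2$.
The right-hand side is the classical expression for $a(q^2)^2$, with $a(q)=\sum_{j,l\in\Z}q^{j^2+jl+l^2}$. Therefore the function
\begin{align}
h(\tau)&=\biggl(16+\frac1y\biggr)z^2\sqrt{y(1+4y)}=\biggl(16+\frac1y\biggr)\eta(\tau)^3\eta(3\tau)^3\,a(q^2) \label{h}\\
&=q^{-1/2}\,(1+7q-9q^2-33q^3+122q^4+\cdots) \nonumber
\end{align}
is a weakly holomorphic modular form of weight~$4$. We attach to it the number
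\begin{equation}
\label{Lh}
L(h,2)=1+\pi^2\int_0^\infty\bigl(h(i\nu)-e^{\pi\nu}\bigr)\,\nu\,\d\nu.
\end{equation}
If $h=\sum_nc_nq^{n/2}$, then \eqref{Lh} is the usual regularization~\cite{bfk} of the central value $\sum_nc_nn^{-2}$.
Convergence of the integral at $\nu=0$ will be apparent from the proof of Theorem~\ref{thmod}.

The link with Section~\ref{sec3} is the following result of Zhou \cite[Section~4.1]{zhouwick}, in which $J_0$ is the Bessel function of the first kind.

\begin{Lemma}
\label{lemma6}
Let $H(x)=\int_0^\infty J_0(xt)\,tv^2\,\d t$. For $\nu>0$ and $x=8\sqrt{y(i\nu)}$,
$$
H(x)=\frac{\pi\nu}4\,z(i\nu).
$$
\end{Lemma}

We will also require $\cA v$ in the form of a Hankel transform.

\begin{Lemma}
\label{lemma7}
For $t>0$,
$$
\int_0^\infty\frac{J_0(xt)}{2+\sqrt{4+x^2}}\,\d x=\cA v+2t.
$$
The integral of the absolute value of the integrand is $O(t^{-1/2})$.
\end{Lemma}

\begin{proof}
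The bound comes from $|J_0(\xi)|\le\xi^{-1/2}$. Denote the integral by $U(t)$ and put $\omega(x)=(\sqrt{4+x^2}-2)/x$, so that
$U(t)=\int_0^\infty J_0(\xi)\,\omega(\xi/t)\,\d\xi/\xi$. Since $\omega+x\omega'=x/\sqrt{4+x^2}$, we get
$$
(1-\theta)U=\int_0^\infty\frac{J_0(xt)}{\sqrt{4+x^2}}\,\d x=v
$$
by \cite[6.552.1]{gr}. Comparison with~\eqref{inv} shows that $U-\cA v$ is a constant multiple of~$t$. The constant is~$2$, because $U\to0$ and
$\cA v\sim-2t$ as $t\to\infty$.
\end{proof}

\begin{Theorem}
\label{thmod}
With $h$ as in~\eqref{h},
\begin{equation}
\label{Z1mod}
Z_1=\frac14-\frac{2+L(h,2)}{6\pi^2}.
\end{equation}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lemma4}, we must show that $L(h,2)=16M$. If a function of $\varepsilon$ equals
$(\alpha\log\varepsilon+\beta)/\varepsilon+c+o(1)$ as $\varepsilon\to0^+$, we call $c$ its constant term. We compute the constant term of
$$
\Phi(\varepsilon)=\int_\varepsilon^\infty H(x)\frac{\sqrt{4+x^2}}{x^2}\,\d x
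=\int_\varepsilon^\infty\frac{H(x)\,\d x}{2+\sqrt{4+x^2}}+2\int_\varepsilon^\infty\frac{H(x)}{x^2}\,\d x
$$
in two ways.

By Lemma~\ref{lemma7} and Fubini's theorem, the first integral on the right converges absolutely and tends to $\int_0^\infty tv^2(\cA v+2t)\,\d t$.
For the second one, put
$$
\rho(t)=tv^2-\frac t{4(1+t^2)},
$$
which is $O(t^{-3})$ at infinity. By \cite[6.532.4]{gr},
$$
H(x)=\tfrac14K_0(x)+\int_0^\infty\rho(t)\,\d t-\int_0^\infty\bigl(1-J_0(xt)\bigr)\rho(t)\,\d t.
$$
Multiply by $x^{-2}$ and integrate over $x>\varepsilon$. The constant term of $\int_\varepsilon^\infty K_0(x)x^{-2}\,\d x$ is the value at $s=-1$ of the
continued Mellin transform $2^{s-2}\Gamma(s/2)^2$ of $K_0$, that is, $\pi/2$. The middle summand has no constant term. For the last summand we use
$\int_0^\infty(1-J_0(xt))x^{-2}\,\d x=t$. Hence the constant term of $\int_\varepsilon^\infty H(x)x^{-2}\,\d x$ is
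$$
\frac\pi8-\int_0^\infty t\rho(t)\,\d t=-\int_0^\infty\left(t^2v^2-\tfrac14\right)\d t.
$$
On adding the contributions and recalling~\eqref{M}, we see that the constant term of $\Phi$ is~$M$.

Now substitute $x=8\sqrt{y(i\nu)}$. Since $y=q\prod_{j\ge1}(1+q^j)^6(1+q^{3j})^6$, the variable $x$ decreases from $\infty$ to $0$ as $\nu$ increases from $0$ to~$\infty$.
By~\eqref{dy},
$$
\frac{\d x}{\sqrt{4+x^2}}=-4\pi z\sqrt{y(1+4y)}\,\d\nu,
\qquad\text{while}\qquad
\frac{4+x^2}{x^2}=\frac1{16}\biggl(16+\frac1y\biggr).
$$
Let $Y$ be the value of $\nu$ that corresponds to $x=\varepsilon$. Lemma~\ref{lemma6} and~\eqref{Lh} give
$$
16\,\Phi(\varepsilon)=\pi^2\int_0^Yh(i\nu)\,\nu\,\d\nu=(\pi Y-1)e^{\pi Y}+L(h,2)+o(1).
$$
Finally $e^{\pi Y}=8/\varepsilon+O(\varepsilon)$, so that $(\pi Y-1)e^{\pi Y}=8\bigl(\log(8/\varepsilon)-1\bigr)/\varepsilon+o(1)$.
Thus the constant term of $16\,\Phi$ is $L(h,2)$.
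\end{proof}

\begin{Remark}
Empirical expressions for moments of six Bessel functions as quasi-periods of level~$6$ were given by K.~Acres and D.~Broadhurst~\cite{ab}.
Theorems~\ref{thZ} and~\ref{thmod} together prove a formula of the same kind.
\end{Remark}

\section{The general one-loop integral}
\label{sec5}

The integrals considered in~\cite{cmp} have the form $\langle Q\,(\hat k^2+m^2)^{-j}\rangle$, where $Q$ is a polynomial in $\cos k_1,\dots,\cos k_4$.
The following lemma is a version of the reduction in that paper; we supply a proof so that Theorem~\ref{thall} is self-contained. Let
$$
u_a=e^{-4t}I_0^{4-a}I_1^a\quad(0\le a\le4),
$$
let $\cB_0$ be the $\Q$-span of these five functions, and let $\cB=\sum_{n\in\Z}t^n\cB_0$, with finite sums understood.
Since $I_0'=I_1$ and $I_1'=I_0-I_1/t$, the space $\cB$ is closed under differentiation.

\begin{Lemma}
\label{lemma8}
Modulo derivatives of its elements, $\cB$ is spanned over $\Q$ by
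$u_0/t$, $u_0$, $u_0-2u_1+u_2$ and $tu_0$.
\end{Lemma}

\begin{proof}
We have
$$
(t^nu_a)'=(n-a)\,t^{n-1}u_a+t^n\bigl((4-a)u_{a+1}-4u_a+a\,u_{a-1}\bigr).
$$
Taken for $n\le0$, this removes all terms with negative powers of~$t$, except for $u_0/t$.

For positive powers use the basis $w_b=e^{-4t}(I_0+I_1)^{4-b}(I_0-I_1)^b$, $0\le b\le4$, of~$\cB_0$. It satisfies
$$
(t^nw_b)'=-2b\,t^nw_b+t^{n-1}\Bigl((n-2)w_b+\frac{4-b}2\,w_{b+1}+\frac b2\,w_{b-1}\Bigr).
$$
If $b\ge1$, then $t^nw_b$ is thereby reduced to $t^{n-1}\cB_0$. The same holds for $t^nw_0$ when $n\ge2$, because
$(t^{n+1}w_0)'=t^n\bigl((n-1)w_0+2w_1\bigr)$. This leaves $tw_0$, which can be traded for $tu_0$ since $16u_0=\sum_b{4\choose b}w_b$.

Within $\cB_0$ we have the three relations
\begin{gather*}
u_0'=4(u_1-u_0),\qquad(tw_0)'=u_0-6u_2-8u_3-3u_4,\\
(t^2w_0+tw_1)'=u_0+4u_3+3u_4.
\end{gather*}
They show that $u_0$ and $u_0-2u_1+u_2$ span $\cB_0$ modulo derivatives.
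\end{proof}

\begin{Theorem}
\label{thall}
Let $Q\in\Q[\cos k_1,\dots,\cos k_4]$ and let $j$ be a positive integer. There are rational numbers $b_r$ and $c_0,\dots,c_3$ such that, as $m\to0$,
\begin{multline*}
\pi^2\biggl\langle\frac Q{(\hat k^2+m^2)^j}\biggr\rangle
=\sum_{r=1}^{j-2}\frac{b_r}{m^{2r}}+b_0\log\frac{16}{m^2}\\
+c_0+c_1\pi^2+c_2L(f,2)+c_3L(h,2)+o(1).
\end{multline*}
\end{Theorem}

\begin{proof}
Recall that $\hat k^2=2\sigma$, and put $\varepsilon=m^2/2$. Then
$$
\biggl\langle\frac Q{(\hat k^2+m^2)^j}\biggr\rangle=\int_0^\infty e^{-\varepsilon t}\varphi(t)\,\d t,
\quad\text{where}\quad
\varphi(t)=\frac{t^{j-1}}{2^j(j-1)!}\,\langle Q\,e^{-t\sigma}\rangle.
$$
The mean of $e^{t\cos k_1}\cos^nk_1$ is the $n$th derivative of~$I_0$. Hence $\varphi$ is an entire function that belongs to~$\cB$,
and $\varphi=O(t^{j-3})$ as $t\to\infty$.

Any element $\varphi$ of $\cB$ has an asymptotic expansion $\sum_r\alpha_rt^r$ in descending integer powers of~$t$, with all $\alpha_r\in\pi^{-2}\Q$.
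If $\varphi$ is entire, define $\ell(\varphi)$ to be the constant term in the expansion of $\int_0^T\varphi\,\d t$ in powers of $T$ and $\log T$, minus
$\alpha_{-1}(\gamma+\log8)$. Subtract from $\varphi$ the polynomial $\sum_{r\ge0}\alpha_rt^r$ and, for $t\ge1$, also the term $\alpha_{-1}/t$. What remains is integrable.
Dominated convergence and the formula $\int_1^\infty e^{-\varepsilon t}\,\d t/t=-\log\varepsilon-\gamma+o(1)$ now give
\begin{equation}
\label{laplace}
\int_0^\infty e^{-\varepsilon t}\varphi\,\d t=\sum_{r\ge0}\frac{r!\,\alpha_r}{\varepsilon^{r+1}}+\alpha_{-1}\log\frac{16}{m^2}+\ell(\varphi)+o(1).
\end{equation}

By Lemma~\ref{lemma8} we can write
$$
\varphi=d_0\,u_0/t+d_1u_0+d_2(u_0-2u_1+u_2)+d_3\,tu_0+\psi'
$$
with rational $d_i$ and $\psi\in\cB$. Comparing residues at $t=0$ shows that $d_0=0$. Thus $\psi'$, and with it $\psi$, is entire.
The number $\psi(0)$ is rational and the expansion of $\psi$ at infinity contains no logarithm, so $\ell(\psi')\in\Q+\pi^{-2}\Q$. Furthermore,
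$$
\ell(u_0)=\biggl\langle\frac1\sigma\biggr\rangle=2Z_0,\quad
\ell(u_0-2u_1+u_2)=\biggl\langle\frac{\sigma_1\sigma_2}\sigma\biggr\rangle=2Z_1,\quad
\ell(tu_0)=\frac{Z_0}6.
$$
The last value is found by comparing \eqref{second} with the case $\varphi=tu_0/4$ of~\eqref{laplace}.
Hence $\ell(\varphi)$ is a rational linear combination of $1$, $\pi^{-2}$, $Z_0$ and~$Z_1$.
Substitution of $Z_0=3L(f,2)/\pi^2$ and of~\eqref{Z1mod} completes the proof.
\end{proof}

\section{Two applications: the $\Lambda$-parameter and the range}
\label{sec6}

\subsection{The $\Lambda$-parameter}
In pure $\mathrm{SU}(N)$ gauge theory with Wilson's action, the ratio of the continuum and lattice $\Lambda$-parameters is fixed by a one-loop
computation that goes back to A.~and P.~Hasenfratz~\cite{hh}. In the notation of~\cite{lw}, its result is
$$
\log\frac{\Lambda_{\overline{\mathrm{MS}}}}{\Lambda_{\mathrm L}}
=\frac{24\pi^2}{11}\biggl(\frac5{36}P_1+\frac{11}3P_2+\frac1{16}-\frac1{48\pi^2}-\frac1{8N^2}\biggr).
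$$
We take this formula as given. By~\eqref{P2} it becomes
\begin{equation}
\label{Lambda}
\frac{\Lambda_{\overline{\mathrm{MS}}}}{\Lambda_{\mathrm L}}
=4\exp\biggl(\frac{42L(f,2)+3\pi^2-1}{22}-\frac{3\pi^2}{11N^2}\biggr).
\end{equation}
For $N=2$ and $N=3$ we recover the familiar values $19.82\ldots$ and $28.809\ldots$.

\subsection{The range of the walk}
Let $R_n$ be the number of distinct sites that simple random walk on $\Z^4$ visits at the times $0,1,\dots,n$, and put $G=P(1)=24L(f,2)/\pi^2$.
A.~Dvoretzky and P.~Erd\H os~\cite{de} proved that $\mathbb E R_n=n/G+O(\log n)$. Lemma~\ref{lemma2} determines the expansion up to and including its constant term.

\begin{Theorem}
\label{thR}
As $n\to\infty$,
$$
\mathbb E R_n=\frac{n+\frac13}G+\frac4{\pi^2G^2}\bigl(\log2n+\gamma+1\bigr)+o(1).
$$
\end{Theorem}

\begin{proof}
Let $r_j$ be the probability that the time of first return to the origin is finite and exceeds~$j$. By time reversal, the walk is at a new site at time~$j$ with probability
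$1/G+r_j$. Hence $\mathbb E R_n=(n+1)/G+\sum_{j=0}^nr_j$. The generating function of the first return time is $1-1/P(s)$.
Put $\kappa=4/(\pi G)^2$. On integrating~\eqref{dP} we obtain, as $s\to1^-$,
$$
\sum_{j=0}^\infty r_js^j=\frac{G-P(s)}{(1-s)\,G\,P(s)}=\kappa\biggl(\log\frac2{1-s}+1\biggr)-\frac2{3G}+o(1).
$$
In particular $\sum_jr_j(s^j-s^{2j})$ is bounded. Since $r_j$ is non-increasing, the choice $s=1-1/n$ shows that $r_n=O(1/n)$.
Littlewood's Tauberian theorem therefore applies, and it gives
$$
\sum_{j=0}^\infty\biggl(r_j-\frac\kappa{j+1}\biggr)=\kappa(\log2+1)-\frac2{3G}.
$$
This is equivalent to the assertion.
\end{proof}

\section{Summary and remaining questions}
\label{sec7}

Table~\ref{table1} lists the three constants in terms of
$$
L(f,2)=0.509710\ldots\quad\text{and}\quad L(h,2)=6.42185\ldots.
$$
The first row is Zhou's theorem, and the other two have been established above.

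\renewcommand{\arraystretch}{2.1}
\begin{table}[ht]
\caption{The one-loop constants of $\Z^4$}\label{table1}
\begin{tabular}{|c||c|c|c|}
\hline
Constant & Value & Closed form & Reference\\
\hline\hline
$Z_0$ & $0.1549333902\ldots$ & $\dfrac{3L(f,2)}{\pi^2}$ & \cite{zhouwick,zhoulaporta}\\ \hline
$Z_1$ & $0.1077813135\ldots$ & $\dfrac14-\dfrac{2+L(h,2)}{6\pi^2}$ & Eq.~\eqref{Z1mod}\\ \hline
$F_0$ & $4.3692252338\ldots$ & $\gamma+4\log2+2L(f,2)$ & Eq.~\eqref{main}\\ \hline
\end{tabular}
\end{table}

We expect that the number of constants cannot be lowered again, that is, that $1$, $\pi^2$, $L(f,2)$ and $L(h,2)$ are linearly independent over~$\Q$.
We have no proof of this. Our arguments depend on the Domb numbers through~\eqref{moments}, and they do not cover the additional
constants that arise for Wilson fermions~\cite{capitani} or at two loops~\cite{lw}. Wherever $F_0$ or $P_2$ occurs in those computations, however,
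it can be removed by~\eqref{main}.

\end{document}
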